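\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{kor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theor]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Pt}{\mathrm{Pt}}

\begin{document}

\title[Definability in the homomorphism ordering]{Definability in the homomorphism ordering of finite graphs and directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-order definability in the homomorphism ordering of finite graphs and in that of finite directed graphs. We prove that, with finitely many constants added, each of them is bi-interpretable with $(\mathbb{N};+,\cdot)$. Every single element, and every second-order property of cores, then becomes first-order definable. Without constants, a relation is definable if and only if it is arithmetical and invariant under automorphisms. It follows that the theories of these orderings are equivalent to true arithmetic. It also follows that the homomorphism ordering of graphs, although it embeds into every interval of itself that is not a gap, has only countably many automorphisms and no proper elementary self-embedding.
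\end{abstract}

\maketitle

\section{Introduction}

Je\v{z}ek and McKenzie \cite{JM} discovered that the substructure orderings of finite semilattices, posets, distributive lattices and lattices remember the inner structure of their members: up to an obvious symmetry, each member is singled out by a formula that mentions only the ordering. Results of this kind were later proved for graphs by Wires \cite{Wires} and Thinniyam \cite{Thin}, and for directed graphs by Kunos \cite{K1,K2,K3}. The starting point of this paper is \cite{K2}, where the embeddability ordering of finite directed graphs, with one constant, is shown to express their whole second-order language. We ask what remains of this when the embeddings are replaced by arbitrary homomorphisms.

A \emph{digraph} is a finite nonempty set of vertices with a binary relation $\to$, whose pairs are called \emph{arcs}. A \emph{graph} is a symmetric digraph. We write $G\le H$ if there is a homomorphism, that is, an arc-preserving map, from $G$ to $H$. Identifying $G$ and $H$ when $G\le H\le G$ gives the \emph{homomorphism ordering}, a central object of the theory of graph colourings and constraint satisfaction \cite{HN}. Throughout the paper, $\HH$ denotes either the homomorphism ordering of graphs or that of digraphs. We treat the two cases together. A relation on $\HH$ is \emph{definable} if some first-order formula in the language $\{\le\}$ holds exactly for its tuples.

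In the orderings of the first paragraph, each element has finitely many elements below it, and the proofs work upwards along covering pairs. Nothing like this is possible in $\HH$.

\begin{theor}[Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il \cite{FHLN}]\label{fractal}
Let $G<H$ be loopless graphs, with $H$ not bipartite. Every countable poset embeds into the interval between $G$ and $H$ in the homomorphism ordering of graphs.
\end{theor}

This extends the universality \cite{PT} and the density \cite{Welzl} of the ordering. It makes $\HH$ look like the generic poset or the countable atomless Boolean algebra, which have decidable theories and continuum many automorphisms. We show that the resemblance is misleading. Once finitely many constants are fixed, the ordering defines every element, and indeed every relation that can be described in arithmetic.

The closest earlier results we know are those of Kudinov, Selivanov and Zhukov \cite{KS,KSZ} on homomorphisms of finite $k$-labelled forests, $k\ge3$. They determined the complexity of the theory and defined all elements from finitely many constants. That ordering, however, is a well-partial-ordering. For $\HH$ we know of no earlier proof even of undecidability. Our theorem has the same form as the Slaman--Woodin theorem that the Turing degrees are bi-interpretable, with parameters, with second-order arithmetic \cite{Slaman}, and its corollaries are drawn in the same way. We do not determine the automorphism group of $\HH$.

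The proof runs as follows. We construct sparse digraphs arc by arc, using finitely many kinds of local moves. For each kind we find two fixed digraphs $Z_1,Z_2$ such that the result of applying the move to $X$ is, roughly, the largest connected $W$ satisfying
\[
\forall A\;\;(X\times A\le Z_1\;\Rightarrow\;W\times A\le Z_2).
\]
The main point is that arbitrarily large sparse digraphs can be recovered from homomorphisms into a target of bounded size. A coding of finite sequences lets us iterate the moves, and all remaining digraphs are reached by suprema, infima and exponentiation.

Section \ref{statement} states the theorem and derives its consequences. Section \ref{tools} collects background material, Section \ref{proof} contains the proof, and Section \ref{table} lists the notation.

\section{Statement of the main theorem and its consequences}\label{statement}

Let $[n]=\{1,\dots,n\}$. List the digraphs (in the case of graphs, the graphs) on the sets $[n]$ as $G_0,G_1,\dots$, in the order of their adjacency matrices. We call $m$ the \emph{index} of $G_m$, and we use the same symbol for a digraph and for its class in $\HH$.

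\begin{definition}
A relation $\rho\subseteq\HH^r$ is \emph{arithmetical} if the set
\[
\{(m_1,\dots,m_r):(G_{m_1},\dots,G_{m_r})\in\rho\}
\]
is first-order definable in $(\mathbb{N};+,\cdot)$.
\end{definition}

The relation $G_m\le G_{m'}$ is decidable, so every relation definable in $\HH$, with or without constants, is arithmetical. Our main result is the converse.

\begin{theor}\label{main}
There is a finite tuple $\bar P$ of elements of $\HH$ such that the following hold for $\HH'=(\HH;\le,\bar P)$.
\begin{enumerate}[(a)]
\item $\HH'$ interprets a copy $\mathbf{N}$ of $(\mathbb{N};+,\cdot)$ for which the map $\nu\colon\mathbf{N}\to\HH$, $m\mapsto G_m$, is definable in $\HH'$. Consequently, a relation is definable in $\HH'$ if and only if it is arithmetical.
\item The orbit of $\bar P$ under the automorphisms of $\HH$ is definable in $\HH$.
\end{enumerate}
\end{theor}

Part (a) says that $\HH'$ is bi-interpretable with arithmetic. The digraphs with a loop form a single element, the top of $\HH$, so it makes no difference whether loops are allowed.

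A \emph{core} is a digraph all of whose endomorphisms are automorphisms. Each element of $\HH$ contains exactly one core up to isomorphism, and it can be computed. This gives the first corollary.

\begin{kor}\label{elements}
Every element of $\HH$ is definable in $\HH'$. So is, for each sentence of the full second-order language of digraphs, the set of elements whose core satisfies it. \qed
\end{kor}

For example, $\HH'$ defines the complete graphs, the planar cores, the relation of having equal chromatic numbers, and the embeddability ordering of cores. Next we remove the constants.

\begin{kor}
A relation is definable in $\HH$ if and only if it is arithmetical and invariant under all automorphisms of $\HH$. The orbit of every finite tuple is definable in $\HH$.
\end{kor}

\begin{proof}
The ``only if'' part is clear. Let $\Omega(\bar y)$ define the orbit of $\bar P$, and let $\Phi(\bar P,\bar x)$ define an arithmetical relation $\rho$. Then $\exists\bar y\,(\Omega(\bar y)\wedge\Phi(\bar y,\bar x))$ defines the union of the automorphic images of $\rho$. Apply this to an invariant $\rho$, and to a $\rho$ consisting of one tuple.
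\end{proof}

\begin{kor}
An automorphism of $\HH$ is determined by the image of $\bar P$, so $\HH$ has at most countably many automorphisms. Every elementary embedding of $\HH$ into itself is an automorphism.
\end{kor}

\begin{proof}
By Corollary \ref{elements}, an elementary embedding that fixes $\bar P$ is the identity. An arbitrary elementary embedding preserves $\Omega$, so it fixes $\bar P$ after composition with an automorphism.
\end{proof}

\begin{kor}
The first-order theory of $\HH$ is many-one equivalent to that of $(\mathbb{N};+,\cdot)$. In particular, it is undecidable and not recursively axiomatizable.
\end{kor}

\begin{proof}
Sentences about $\HH$ translate into arithmetic by using indices. If a sentence of arithmetic translates into the sentence $\Phi(\bar P)$ about $\mathbf{N}$, then it is true if and only if $\HH$ satisfies $\exists\bar y\,(\Omega(\bar y)\wedge\Phi(\bar y))$.
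\end{proof}

For digraphs, some constant is necessary in Theorem \ref{main}(a), because reversing all arcs induces a nontrivial automorphism. We leave open whether this is the only one, and whether the ordering of graphs has any.

\section{Some notations and facts needed in the proof}\label{tools}

An \emph{edge} is a pair of opposite arcs. In the case of graphs, all digraphs below are understood to be symmetric, and adding an arc means adding an edge. Adjacency $x\sim y$, neighbourhoods $N(x)$, connectedness, girth and the chromatic number $\chi$ refer to the underlying undirected graph. The number of vertices of $G$ is $|G|$. A digraph is \emph{square-free} if it is loopless and any two distinct vertices have at most one common neighbour.

We recall some standard facts \cite{HN}. The disjoint union $G+H$ and the direct product $G\times H$ are the join and the meet in $\HH$. The vertices of $H^G$ are the maps $V(G)\to V(H)$, with $f\to g$ when $f(x)\to g(y)$ for all arcs $x\to y$ of $G$. Its loops are at the homomorphisms, and
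\[
Y\times G\le H\iff Y\le H^G .
\]
So all three operations are definable in $\HH$.

An element $x$ is \emph{connected} if it contains a connected digraph. This holds exactly when $x$ is join-prime, that is, when $x\le y+z$ implies $x\le y$ or $x\le z$. The \emph{components} of an element are the maximal connected elements below it, and there are finitely many of them. We often use that the product of a connected digraph having an arc and a connected non-bipartite graph is connected.

The first lemma is a form of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR} and Feder and Vardi \cite{FV}; see \cite[Theorem 1]{Kun}. The version for graphs follows from that for digraphs by symmetrizing.

\begin{lemm}\label{sparse}
If $G\nleq H$, then there is a square-free $G'\le G$ with $G'\nleq H$. Hence $G$ is the supremum of the square-free digraphs below it.
\end{lemm}

The second is a labelled variant of the construction of Erd\H{o}s \cite{Erdos}.

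\begin{lemm}\label{mixing}
Let $k,\ell\ge2$, and let $\mathcal{E}$ be a finite nonempty set of ordered pairs that is closed under swapping the coordinates. There is a connected loopless graph $Q$ of girth greater than $\ell$, with a label $E_{ij}$ on each arc $i\to j$, such that:
\begin{itemize}
\item $(E_{ij},E_{ji})\in\mathcal{E}$ for all arcs $i\to j$;
\item if $U,U'\subseteq V(Q)$ have at least $|Q|/k$ elements each, then every member of $\mathcal{E}$ equals $(E_{ij},E_{ji})$ for some arc $i\to j$ from $U$ to $U'$.
\end{itemize}
In particular, $\chi(Q)>k$.
\end{lemm}

\begin{proof}
Let $n$ be a large multiple of $2k$. Independently for each pair $i<j$ in $[n]$, put an edge with probability $n^{-1+1/(2\ell)}$ and choose $(E_{ij},E_{ji})\in\mathcal{E}$ uniformly. The expected number of cycles of length at most $\ell$ is at most $\ell\sqrt n$. Fix two disjoint sets of size $n/2k$ and a member of $\mathcal{E}$. The number of arcs from the first set to the second that realize this member is binomial, with mean of order $n^{1+1/(2\ell)}$. By Chernoff's bound it is at most $n$ with probability $o(4^{-n})$.

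So for some outcome all these numbers exceed $n$, and there are fewer than $n$ short cycles. Delete an edge from each short cycle, and add bridges to make the graph connected. Any $U,U'$ as in the statement contain disjoint subsets of size $n/2k$, so the second property holds. Taking $U=U'$ gives $\chi(Q)>k$.
\end{proof}

\begin{lemm}\label{link}
If $Y$ is connected and $Y\nleq G$, then there is a connected $H\ge G$ with $Y\nleq H$. Hence $G$ is the infimum of the connected elements above it.
\end{lemm}

\begin{proof}
If $G$ has no arc, take $H=K_1$. Otherwise delete its isolated vertices and choose an arc $x_i\to y_i$ in its $i$th connected component. Obtain $H$ by joining each $x_i$ to $x_{i+1}$ with a new path of length $2|Y|+2$, whose arcs leave the vertices at even distance from $x_i$. A homomorphic image of $Y$ misses an inner vertex of every new path. Once these vertices are deleted, what remains of the paths folds onto the arcs $x_i\to y_i$. So $Y\le H$ would give $Y\le G$.
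\end{proof}

For graphs and $t=2$, the homomorphism in the last lemma is a very special case of the multiplicativity results of Delhomm\'e and Sauer \cite{DS} and Wrochna \cite{Wrochna}.

\begin{lemm}\label{mu}
Let $T$ be a loopless digraph whose underlying graph has no subgraph $K_{t,t}$. For $f\colon[2t]\to V(T)$, let $\mu(f)$ be a value of $f$, a repeated one if there is any. Let $f\to g$ in $T^{K_{2t}}$. Then:
\begin{itemize}
\item $f$ and $g$ are not both injective;
\item if $f$ is not injective, then $\mu(f)\to g(j)$ for all $j$;
\item if $g$ is not injective, then $f(i)\to\mu(g)$ for all $i$.
\end{itemize}
Hence $\mu\colon T^{K_{2t}}\to T$ is a homomorphism.
\end{lemm}

\begin{proof}
We have $f(i)\to g(j)$ whenever $i\ne j$. If both maps were injective, then $f(1),\dots,f(t)$ and $g(t+1),\dots,g(2t)$ would give a $K_{t,t}$. If $f$ takes the value $\mu(f)$ twice, then for each $j$ it does so at some $i\ne j$. The same applies to $g$.
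\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{proof}

In this section ``definable'' means definable with finitely many constants. The tuple $\bar P$ will consist of all the constants we use.

\subsection{Finite relations and arithmetic}\label{arith}

Let $\mathcal{C}$ be the set of connected elements $x\ge K_3$. A tuple $(u,w_1,\dots,w_r)$ \emph{codes} the set of those $(x_1,\dots,x_r)$ for which $u$ has a component $g$ such that each $x_j$ is the largest $y\in\mathcal{C}$ with $y\times g\le w_j$. A component gives at most one tuple, so a coded relation is finite.

\begin{lemm}\label{coding}
Every finite relation on $\mathcal{C}$ has a code.
\end{lemm}

\begin{proof}
The empty relation is coded by $(K_3,K_1,\dots,K_1)$. Consider a relation with tuples $(X_{i1},\dots,X_{ir})$, $i\in[m]$. Choose $Q_1,\dots,Q_m$ one after the other by Lemma \ref{mixing}, ignoring the labels. For $Q_i$, take $k$ greater than the orders of all the given digraphs and than all $|Q_h|^3$ with $h<i$, and take $\ell\ge3$ greater than all $3|Q_h|$ with $h<i$. Then
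\begin{equation}\label{tags}
K_3\times Q_i\nleq Q_h\quad\text{whenever } i\ne h .
\end{equation}
Indeed, if $i<h$, the image of the non-bipartite graph $K_3\times Q_i$ would be a forest. If $i>h$, then $Q_h^{K_3}$ is loopless and has fewer than $\chi(Q_i)$ vertices.

Put $u=\sum_iQ_i$ and $w_j=\sum_iX_{ij}\times Q_i$. By \eqref{tags}, the components of $u$ are the $Q_i$. Clearly $X_{ij}\times Q_i\le w_j$. Suppose that $Y\in\mathcal{C}$ and $Y\times Q_i\le w_j$. This product is connected, so it maps to some $X_{hj}\times Q_h$, and $h=i$ by \eqref{tags}. We get a homomorphism $f\colon Y\times Q_i\to X_{ij}$. Send each vertex $y$ of $Y$ to a most frequent value of $f(y,\cdot)$. By the second property in Lemma \ref{mixing}, this is a homomorphism $Y\to X_{ij}$.
\end{proof}

We can therefore quantify over finite relations of any fixed arity on the infinite set $\mathcal{C}$. Let $\mathbf{N}$ consist of the codes of finite subsets of $\mathcal{C}$, two codes being identified if there is a coded bijection between their sets. Define addition by disjoint unions, and multiplication by coded bijections with Cartesian products. Then $\mathbf{N}\cong(\mathbb{N};+,\cdot)$.

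We can also quantify over finite sequences in $\mathcal{C}$, and refer to their lengths and their $i$th terms for $i\in\mathbf{N}$. A sequence is given by a linearly ordered finite subset of $\mathcal{C}$ and a function from it to $\mathcal{C}$. The position of a point is the number of its predecessors.

\subsection{Recovering a digraph from its colourings}\label{recover}

\begin{definition}
A loopless digraph is \emph{$c$-thin} if its vertices can be partitioned into at most $c$ classes so that two distinct vertices of the same class have at most one common neighbour.
\end{definition}

\begin{definition}
Let $G$ have vertex set $V$. The vertices of $F_k(G)$ are the functions $f\colon[k]^V\to[k]$. We put $f\to g$ if for all $a,b\in[k]^V$ there is an arc $v\to w$ of $G$ with $a(v)=f(a)$ and $b(w)=g(b)$. For $v\in V$, let $e_v$ be the vertex $a\mapsto a(v)$.
\end{definition}

The function $e_v$ is the long code of $v$, in the sense of Bellare, Goldreich and Sudan \cite{BGS}. The digraph $F_k(G)$ can be far above $G$. For instance, if $G$ is the graph $Q$ of Lemma \ref{mixing}, then choosing a most frequent value is a vertex with a loop. The next lemma shows that such vertices cannot be reached from the long codes.

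\begin{lemm}\label{longcode}
Let $G$ be $c$-thin, $k=3c+1$ and $v\in V(G)$. The connected component of $e_v$ in $F_k(G)$ has a homomorphism to $G$.
\end{lemm}

\begin{proof}
Say that $f$ \emph{selects} the sets $a^{-1}(f(a))$, $a\in[k]^V$. If $f\to g$, then $G$ has an arc from each set selected by $f$ to each set selected by $g$. So a vertex $f$ that has a neighbour selects only nonempty sets, and it selects a block of every partition of $V$ into at most $k$ blocks. Let $\Pt(f)$ be the set of those $w$ for which $f$ selects $\{w\}$.

\emph{Claim. If $\Pt(f)=\emptyset$, then $\Pt(g)=\Pt(g')$ for all neighbours $g,g'$ of $f$.}

Let $w\in\Pt(g)$. Then every set selected by $f$ meets $N(w)$. Let $N_1,\dots,N_c$ be the intersections of $N(w)$ with the classes witnessing thinness. If $f$ selects a subset of $N_i$, let $S_i$ be a minimal such subset. It has at least two elements, and we cut $N_i$ into two nonempty parts of $S_i$ and the set $N_i\setminus S_i$. The other $N_i$ are left uncut. Together with $V\setminus N(w)$, this gives a partition into at most $k$ blocks.

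The block selected by $f$ meets $N(w)$, so it lies in some $N_i$. Thus $S_i$ is defined, and by its minimality the block is $N_i\setminus S_i$. So $f$ selects two disjoint subsets $S,S'$ of $N_i$. By thinness, $w$ is the only vertex with a neighbour in both of them.

Now partition $V$ into $\{w\}$, the other vertices having a neighbour in $S$, and the rest. The block selected by $g'$ contains a vertex with a neighbour in $S$, so it is not the third block. It contains a vertex with a neighbour in $S'$, so it is not the second. Hence $w\in\Pt(g')$, and the claim follows by symmetry.

Call $f$ \emph{sharp} if $\Pt(f)\ne\emptyset$. The vertex $e_v$ is sharp. By the claim and induction on the distance from $e_v$, each vertex of the component is sharp or has only sharp neighbours. Fix a linear order of $V$, and put $\psi(f)=\min\Pt(f)$ for sharp $f$. This map preserves the arcs between sharp vertices.

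If $f$ is not sharp, then $\psi$ has the same value $w$ at all its neighbours. Partition $V$ into at most four blocks according to the truth values of $x\to w$ and $w\to x$, and let $\psi(f)$ be any vertex of a block selected by $f$. If $f\to g$, then some vertex of this block has an arc to $w$. So all of them do, and $\psi(f)\to\psi(g)$. Arcs $g\to f$ are treated in the same way.
\end{proof}

\subsection{Markers}\label{markers}

We express labels by attaching incomparable graphs, a standard device \cite{PT,HN}. We need these attachments to keep their effect inside products.

\begin{definition}
A homomorphism $h\colon C\to T$ of graphs is \emph{frozen} if, for every vertex $x$ of $C$, the only vertex of $T$ adjacent to all of $h(N(x))$ is $h(x)$.
\end{definition}

A frozen homomorphism has no neighbour in $T^C$ other than itself.

\begin{lemm}\label{sync}
Let $T$ be a loopless graph with no subgraph $K_{t,t}$, and let $C$ be a graph all of whose homomorphisms to $T$ are frozen. Let $A\ge K_{2t}$ be a connected digraph. Then every homomorphism $h\colon C\times A\to T$ has the form $h(x,e)=h_0(x)$ for a homomorphism $h_0\colon C\to T$.
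\end{lemm}

\begin{proof}
First let $A=K_{2t}$, and put $f_x=h(x,\cdot)$. By Lemma \ref{mu}, $h_0(x)=\mu(f_x)$ is a homomorphism, so it is frozen. Suppose that no $f_y$ with $y\sim x$ is injective. Then each value of $f_x$ is adjacent to all of $h_0(N(x))$, so $f_x$ is constant with value $h_0(x)$. If $f_x$ were injective, this supposition would hold by Lemma \ref{mu}, a contradiction. So no $f_x$ is injective, and the supposition holds for every $x$.

In general, $e\mapsto h(\cdot,e)$ is a homomorphism $A\to T^C$. By the first case its image contains a frozen homomorphism. As $A$ is connected, it is constant.
\end{proof}

\begin{definition}
Let $\Lambda$ be a finite set with at least two elements. A \emph{$\Lambda$-digraph} is a digraph whose vertices have labels from $\Lambda$, adjacent vertices having different labels. Fix pairwise incomparable, connected, triangle-free core graphs $M_s$ $(s\in\Lambda)$ with $\chi(M_s)>|\Lambda|$. For a $\Lambda$-digraph $X$, obtain $X^\circ$ as follows: for each vertex $x$, with label $s$, add a new copy of $M_s$, the \emph{marker} of $x$, and join $x$ to all its vertices by edges. The vertex $x$ and its marker form the \emph{cone} of $x$. It is a copy of a graph $C_s$, and $x$ is its \emph{apex}.
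\end{definition}

Such $M_s$ exist. By Lemma \ref{mixing}, choose connected graphs one after the other, each with girth and chromatic number exceeding $|\Lambda|+1$ and the orders of the earlier ones, and take their cores.

\begin{lemm}\label{cones}
Let $T$ be a $\Lambda$-graph. Let $T^*$ be either $T^\circ$, or $T^\circ$ together with a disjoint triangle-free loopless graph joined by one edge to a vertex of $T$. Every homomorphism $C_s\to T^*$ is frozen, and maps $C_s$ isomorphically onto the cone of a vertex with label $s$, apex to apex.
\end{lemm}

\begin{proof}
The graph $M_s$ is mapped into the neighbourhood of the image $x$ of the apex. Vertices outside $T$ have bipartite neighbourhoods, so $x$ lies in $T$. Its neighbourhood is the disjoint union of its marker and a $|\Lambda|$-colourable graph. Hence $M_s$ is mapped into the marker. By incomparability $x$ has label $s$, and the map is an isomorphism because $M_s$ is a core.

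Only $x$ is adjacent to the whole marker. Let $m$ be a vertex of the marker, and let $m'$ be adjacent to $x$ and to all neighbours of $m$ in the marker. Then $m'$ lies in the marker. Sending $m$ to $m'$ and fixing the other vertices is an endomorphism of a core, so $m'=m$.
\end{proof}

\subsection{States and moves}\label{moves}

From now on, let
\[
\Lambda=\{\omega,1,2,3,4,\gamma_0,\gamma_1,\gamma_2,p,q\}.
\]

\begin{definition}
A \emph{state} is a $\Lambda$-digraph that consists of the following parts.
\begin{itemize}
\item The \emph{body}: a square-free digraph on vertices $v_1,\dots,v_m$. The vertex $o=v_1$ has label $\omega$, and the others have labels from $[4]$.
\item The \emph{cells} $c_1,\dots,c_m$, with the edges $c_ic_{i+1}$ and $c_iv_i$. The label of $c_i$ is $\gamma_{i\bmod3}$.
\item The \emph{pointers} $p$ and $q$, labelled by their names. Each is joined by edges to $o$ and to one cell, at which it \emph{points}.
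\end{itemize}
\end{definition}

We shall choose below a connected graph $B$ of girth at least $5$, with a distinguished vertex $b_0$. If a $\Lambda$-digraph $X$ has exactly one vertex $o$ with label $\omega$, let $X^\bullet$ be $X^\circ+B$ with the additional edge $ob_0$. Let $D$ be the graph formed by the cone of $o$, this edge and $B$. For a digraph $G$ with a distinguished vertex $o$, let $G\cdot D$ be the union of $G$ and $D$, with only $o$ in common.

\begin{definition}
A \emph{move} changes $X^\bullet$, where $X$ is a state, into a digraph $X'$ in one of four ways.
\begin{enumerate}[(M1)]
\item If $p$ points at the last cell $c_m$, add $c_{m+1}$, $v_{m+1}$, their markers, and the edges $c_mc_{m+1}$ and $c_{m+1}v_{m+1}$. Any label from $[4]$ may be given to $v_{m+1}$.
\item Delete a pointer and its marker. Add a new pointer with the same label, and its marker, and join it to $o$ and to a cell adjacent to the old one.
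\item If $p$ and $q$ point at $c_i$ and $c_j$, add the arc $v_i\to v_j$, provided that this turns $X$ into a state again.
\item If the body $G$ is connected, delete all vertices outside $G\cdot D$.
\end{enumerate}
\end{definition}

The result $X'$ is connected and contains $D$. It is $c$-thin for $c=1+\sum_{s\in\Lambda}|C_s|$. To see this, take $V(B)$ as one class, and for each vertex of each $C_s$ take its copies as a class. Two body vertices have common neighbours only in the body, and two vertices of $B$ only in $B$. Both of these are square-free. Two cells with the same label have no common neighbour, and neither do two vertices of different markers.

We attach the following data to a move.
\begin{itemize}
\item $Y$ is the subdigraph of $X^\bullet$ induced by the vertices that are not deleted.
\item $R$ consists of $o$, the new vertices, and the new arcs with their ends. Thus $X'=Y\cup R$. We put $I=V(Y)\cap V(R)$.
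\item $L_0$ is the connected graph formed by the edges of $X$ incident with a pointer or with a cell pointed at, and $J=V(L_0)$. We have $o\in I\subseteq J$ and $|J|\le11$.
\item $T$ is the $\Lambda$-graph obtained from the underlying graph of $X$ by identifying the equally labelled vertices outside $J$. The natural homomorphism $X^\bullet\to T^\bullet$ is denoted by $\alpha$.
\item The move deletes all vertices with certain labels, and the markers of all vertices with certain labels. Applying the same rule to $T^\bullet$ leaves a set $U$ of vertices. So $V(Y)=\alpha^{-1}(U)$.
\end{itemize}
The \emph{type} of the move consists of its deletion rule and of the isomorphism type of the configuration $(T,L_0,R,I)$. There are finitely many types. They do not depend on $B$, and the type of a given move can be computed.

We now make the remaining choices, in this order.

\begin{enumerate}[(i)]
\item Put $k=3c+1$. Let $K_\Lambda$ be the complete graph on $\Lambda$, each vertex being its own label. Fix $t$ greater than $|K_\Lambda^\circ|$ and than $|T^\circ|$ for all types.

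\item Let $\mathcal{E}$ be the set of all pairs of binary relations on $[k]$; in the case of graphs, take only the pairs $(E,E^{-1})$. Fix $Q$ and the $E_{ij}$ from Lemma \ref{mixing} for $k$ and $\mathcal{E}$.

\item For a digraph $G$, define a loopless graph $\Test(G)$. Its \emph{main} vertices are the pairs $(a,i)\in[k]^{V(G)}\times V(Q)$. We put $(a,i)\sim(b,j)$ if $i\sim j$ in $Q$ and
\[
(a(x),b(y))\in E_{ij},\qquad(b(x),a(y))\in E_{ji}
\]
for all arcs $x\to y$ of $G$. There are $2t$ further vertices, each adjacent to all other vertices.

\item For each type put $S=\Test(R)$. Regard $S$ as a $V(S)$-graph, each vertex being its own label. Fix markers for this label set and form $S^\circ$. Let $\sigma$ be the maximum of $|S^\circ|$ over all types.

\item Choose $B$ of girth at least $5$ with $\chi(B)>\max(t,\sigma^\sigma)$, such that all its proper subgraphs have smaller chromatic number. It is connected, and all its degrees are at least $2$.
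\end{enumerate}

Neither $T^\bullet$ nor $K_\Lambda^\bullet$ has a subgraph $K_{t,t}$. Such a subgraph would lie on one side of the bridge $ob_0$, but one side is too small and the other is square-free.

\begin{lemm}\label{pinned}
Consider a move, a connected digraph $A\ge K_{2t}$ and a homomorphism $\tau\colon X^\bullet\times A\to T^\bullet$. For every vertex $e$ of $A$, we have $\tau(x,e)=x$ if $x\in J$, and $\tau(x,e)\in U$ if $x\in V(Y)$.
\end{lemm}

\begin{proof}
Deleting a vertex of $B$ from $T^\bullet$ leaves a graph of chromatic number less than $\chi(B)$. So the image of any homomorphism $B\to T^\bullet$ contains $V(B)$, and the homomorphism is an automorphism of $B$. It is frozen, since two vertices of $B$ have at most one common neighbour in $T^\bullet$.

By this and Lemma \ref{cones}, Lemma \ref{sync} applies to $B$ and to all cones of $X^\bullet$. Hence $\tau(x,e)=\tau_0(x)$ for a homomorphism $\tau_0\colon X^\bullet\to T^\bullet$. It maps $B$ onto $B$, and it maps each cone onto a cone with the same label, apex to apex. This gives $\tau_0(V(Y))\subseteq U$.

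The labels of $o,p,q$ occur only once in $T$, so $\tau_0$ fixes these vertices. A pointer, or a cell pointed at, has the same neighbours in $T$ as in $X$, and these neighbours have distinct labels. So $\tau_0$ fixes the cells pointed at, and then all of $J$.
\end{proof}

\subsection{The moves are definable}\label{keysection}

The following lemma is the heart of the proof.

\begin{lemm}\label{key}
For each type there are digraphs $Z_1,Z_2$ with the following property. If a move of this type changes $X^\bullet$ into $X'$, then $X'$ is the largest connected $W\ge D$ such that
\begin{equation}\label{rule}
X^\bullet\times A\le Z_1\;\Rightarrow\;W\times A\le Z_2\qquad\text{for all connected }A\ge K_{2t}.
\end{equation}
\end{lemm}

\begin{proof}
Let $Z_0$ have vertex set $V(S^\circ)\times[k]$. Put $(r,z)\to(r',z')$ if $r\sim r'$ and, in case $r=(a,i)$ and $r'=(b,j)$ are both main vertices of $S$, also $(z,z')\in E_{ij}$. For a vertex $x$ of $R$, let $z_x(r)=a(x)$ if $r=(a,i)$ is a main vertex, and let $z_x(r)=1$ for all other vertices $r$ of $S^\circ$. By the definition of $S$,
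\begin{equation}\label{patch}
(x,r)\mapsto(r,z_x(r))\quad\text{is a homomorphism }R\times S^\circ\to Z_0 .
\end{equation}
Let $L$ be the connected subgraph of $X^\bullet$ formed by $L_0$, $B$ and the edge $ob_0$.

The vertices of $Z_1$ are the triples $(u,r,z)\in V(T^\bullet)\times V(Z_0)$ such that $z=z_u(r)$ whenever $u\in I$. We put $(u,r,z)\to(u',r',z')$ if
\begin{itemize}
\item $u\sim u'$ and $r\sim r'$, and
\item $(r,z)\to(r',z')$ in $Z_0$, in case $u,u'\in U$.
\end{itemize}

The vertices of $Z_2$ are the quadruples $(u,f,r,z)\in V(K_\Lambda^\bullet)\times V((S^\circ)^L)\times V(Z_0)$ such that $z=z_o(r)$ whenever $u=\omega$. We put $(u,f,r,z)\to(u',f',r',z')$ if
\begin{itemize}
\item $u\sim u'$ and $f\sim f'$, and
\item $(r,z)\to(r',z')$ in $Z_0$, in case $f$ and $f'$ are both constant maps.
\end{itemize}
Both digraphs depend only on the type, and they are symmetric in the case of graphs.

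\medskip
\emph{Step 1: $W=X'$ satisfies \eqref{rule}.}
Let $A\ge K_{2t}$ be connected, and let $(\tau,r,z)\colon X^\bullet\times A\to Z_1$ be a homomorphism. For a vertex $e$ of $A$, let $f_e$ be the restriction of $r(\cdot,e)$ to $L$, and put $r_e=r(o,e)$. Then $e\mapsto f_e$ is a homomorphism $A\to(S^\circ)^L$. For a vertex $x$ of $X'$, define
\[
\zeta(x,e)=\begin{cases}(r(x,e),z(x,e))&\text{if }x\in V(Y),\\ (r_e,z_x(r_e))&\text{otherwise.}\end{cases}
\]
By Lemma \ref{pinned} and the definition of $Z_1$, the map $\zeta$ is a homomorphism from $Y\times A$ to $Z_0$, and $z(x,e)=z_x(r(x,e))$ for $x\in I$. Since $I\subseteq V(L)$, it follows that
\begin{equation}\label{agree}
\zeta(x,e)=(r_e,z_x(r_e))\quad\text{for all }x\in V(R),\text{ if $f_e$ is constant.}
\end{equation}

Let $\alpha'\colon X'\to K_\Lambda^\bullet$ be the natural homomorphism given by the labels. We claim that
\[
(x,e)\mapsto(\alpha'(x),f_e,\zeta(x,e))
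\]
is a homomorphism $X'\times A\to Z_2$. Its values are vertices of $Z_2$, because only $o$ is sent to $\omega$ and $o\in I$. Let $x\to y$ in $X'$ and $e\to e'$ in $A$, with $f_e$ and $f_{e'}$ constant. We need $\zeta(x,e)\to\zeta(y,e')$. We know this if $x\to y$ is an arc of $Y$. If it is an arc of $R$, it follows from \eqref{patch} and \eqref{agree}, since $f_e\sim f_{e'}$ gives $r_e\sim r_{e'}$.

\medskip
\emph{Step 2: a particular $A$.}
Restricting colourings from $X'$ to $R$, and fixing the $2t$ further vertices, gives a homomorphism $\beta\colon\Test(X')\to S$. Use $\beta$ as a labelling, and put $A=\Test(X')^\circ$, with the markers chosen in (iv). The graph $A$ is connected and contains $K_{2t}$. The map $\beta$ extends naturally to a homomorphism $A\to S^\circ$.

For a vertex $(x,e)$ of $X^\bullet\times A$, let $z(x,e)=a(x)$ if $x\in V(Y)$ and $e=(a,i)$ is a main vertex, and let $z(x,e)=1$ otherwise. Then
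\[
(x,e)\mapsto(\alpha(x),\beta(e),z(x,e))
\]
is a homomorphism $X^\bullet\times A\to Z_1$. Indeed, if $\alpha(x)\in I$, then $\alpha(x)=x$ and $z(x,e)=z_x(\beta(e))$. If $x\to y$ and $\alpha(x),\alpha(y)\in U$, then $x\to y$ is an arc of $X'$, and the required arc of $Z_0$ exists by the definition of $\Test(X')$.

\medskip
\emph{Step 3: maximality.}
Let $W\ge D$ be a connected digraph satisfying \eqref{rule}. For the graph $A$ of Step 2 there is a homomorphism
\[
(\tau,f,r,z)\colon W\times A\to Z_2 .
\]
We must show that $W\le X'$. We use the following fact, whose proof goes back to Greenwell and Lov\'asz \cite{GL}.

\begin{quote}
$(*)$ If $W'\ge B$ is connected, then every homomorphism $g\colon W'\times A\to S^\circ$ is independent of its first argument, and agrees with $\beta$ on $\Test(X')$.
\end{quote}

To prove $(*)$, let $C$ be a cone of $A$. The map $w\mapsto g(w,\cdot)|_C$ is a homomorphism from $W'$ to $(S^\circ)^C$. This graph has at most $\sigma^\sigma<\chi(B)$ vertices, so the image contains a loop, that is, a homomorphism $C\to S^\circ$. By Lemma \ref{cones}, it is frozen and agrees with $\beta$ at the apex. As $W'$ is connected, it is the whole image. The cones cover the vertices of $A$, so $(*)$ follows.

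The digraph $W\times L$ is connected, and $B\le W\times L$. Apply $(*)$ to it and to the homomorphism $((w,x),e)\mapsto f(w,e)(x)$. We find that every $f(w,e)$ is a constant map. By the definition of $Z_2$, the pair $(r,z)$ is therefore a homomorphism $W\times A\to Z_0$. Applying $(*)$ to $r$ gives $r(w,e)=\beta(e)$ for all vertices $e$ of $\Test(X')$.

For a vertex $w$ of $W$ and $a\in[k]^{V(X')}$, let $g_w(a)$ be a most frequent value of $z(w,(a,i))$ as $i$ runs through $V(Q)$. We claim that $w\mapsto g_w$ is a homomorphism $W\to F_k(X')$. Take an arc $w\to w'$ and $a,b\in[k]^{V(X')}$, and put
\[
E=\{(a(x),b(y)):x\to y\text{ in }X'\},\qquad E'=\{(b(x),a(y)):x\to y\text{ in }X'\}.
\]
Then $(E,E')\in\mathcal{E}$. By the choice of $Q$, it has an arc $i\to j$ with
\[
(E_{ij},E_{ji})=(E,E'),\qquad z(w,(a,i))=g_w(a),\qquad z(w',(b,j))=g_{w'}(b).
\]
The first equality gives $(a,i)\sim(b,j)$ in $A$. The definition of $Z_0$ now yields $(g_w(a),g_{w'}(b))\in E$, as claimed.

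Finally, $D\le W$ gives a homomorphism $C_\omega\to W$. Let $w_0$ be the image of the apex. By Lemmas \ref{sync} and \ref{cones}, $\tau(w_0,e)=\omega$ for all $e$. Hence $z(w_0,(a,i))=z_o(\beta(a,i))=a(o)$, that is, $g_{w_0}=e_o$. So $W$ is mapped into the component of $e_o$ in $F_k(X')$. As $X'$ is $c$-thin, Lemma \ref{longcode} gives $W\le X'$.
\end{proof}

\subsection{Reaching all digraphs}\label{reach}

\begin{definition}
Let $G\mapsto\Psi(G)\in\HH$ be a map on a decidable set of the digraphs $G_m$. It is \emph{named} if the corresponding map $m\mapsto\Psi(G_m)$, from a subset of $\mathbf{N}$ to $\HH$, is definable.
\end{definition}

Our aim is to name the identity map. All decidable relations between indices are definable in $\mathbf{N}$, so we may use them freely. In $G\cdot D$, the distinguished vertex of $G$ is taken to be the vertex $1$.

\begin{lemm}\label{run}
The map $G\mapsto G\cdot D$ is named on the connected, square-free, $4$-colourable digraphs.
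\end{lemm}

\begin{proof}
Lemma \ref{key} gives, for each type $\theta$, a definable partial function $\Phi_\theta$ on $\HH$ that performs all moves of type $\theta$. Let $X_0$ be the state whose body has one vertex. Given $G$, choose a $4$-colouring of it. Starting from $X_0^\bullet$, create the other vertices of $G$ by (M1) and (M2), with their colours as labels. Then create the arcs by (M2) and (M3), and finish with (M4).

The sequence $\theta_1,\dots,\theta_l$ of the types of these moves is computable from the index of $G$. All digraphs met on the way are connected and contain $D\ge K_3$. So $G\cdot D$ is the last term of the unique sequence $x_0,\dots,x_l$ in $\mathcal{C}$ with $x_0=X_0^\bullet$ and $x_i=\Phi_{\theta_i}(x_{i-1})$. There are finitely many types, so by Subsection \ref{arith} this is a first-order definition.
\end{proof}

\begin{lemm}\label{all}
The identity map is named on the set of all digraphs.
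\end{lemm}

\begin{proof}
We name five maps in turn.

\emph{(1) $G\mapsto G+D$, for $4$-colourable $G$.}
First let $G$ be square-free as well, and let $H$ be connected. We claim that $G+D\le H$ if and only if $G'\cdot D\le H$ for some $G'\ge G$ as in Lemma \ref{run}. The ``if'' part is clear. Conversely, fix homomorphisms from $G$ and $D$ to $H$. For each connected component of $G$, take a walk of positive length in the underlying graph of $H$, from the image of $o$ to the image of a vertex of that component. Add $o$ to $G$, and join it to these vertices by new paths oriented like the walks. We have added only bridges, so the resulting $G'$ is square-free and $4$-colourable, and $G'\cdot D\le H$.

By the claim and Lemma \ref{run}, the set of connected elements above $G+D$ is definable from the index of $G$. Its infimum is $G+D$ by Lemma \ref{link}. For an arbitrary $4$-colourable $G$, Lemma \ref{sparse} shows that $G+D$ is the supremum of the elements $G'+D$ with $G'\le G$ square-free.

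\emph{(2) $G\mapsto G+D'$, for all $G$, where $D'=D^{K_4}$.}
If $G$ is square-free, then
\[
(G\times K_4+D)^{K_4}=G+D'\quad\text{in }\HH.
\]
Indeed, let $Y$ be connected and have an arc. Then $Y\times K_4$ is connected, so it maps to $G\times K_4+D$ if and only if it maps to $G$ or to $D$. By Lemma \ref{mu} with $t=2$, this means that $Y\le G$ or $Y\le D'$. As $G\times K_4$ is $4$-colourable, (1) names $G+D'$ for square-free $G$. Taking suprema as before names it for all $G$.

\emph{(3) $G\mapsto G$, for connected $G\nleq D'$.}
Such a $G$ is the only connected element $x$ with $x+D'=G+D'$.

\emph{(4) $G\mapsto G$, for connected $G\nleq K_2$.}
We claim that $G$ is the largest connected $Y\nleq K_2$ that lies below all the digraphs $H\ge G$ covered by (3). Suppose that $Y$ is connected, $Y\nleq K_2$ and $Y\nleq G$. Take a graph $Q'$ of girth greater than $|Y|$ with $\chi(Q')>|D'|$. Then $Y\nleq G+Q'$, so Lemma \ref{link} gives a connected $H\ge G+Q'$ with $Y\nleq H$. The graph $D$ contains no $K_4$, so $D'$ is loopless and $Q'\nleq D'$. Thus $H$ is covered by (3), and the claim follows.

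\emph{(5) $G\mapsto G$, for all $G$.}
A digraph without a directed walk of length two is equivalent to a single vertex or to a single arc, and we take these as constants. We claim that every other $G$ is the infimum of the digraphs $H\ge G$ covered by (4). Let $Y$ be connected with $Y\nleq G$. Take an odd cycle $C$ with more than $|Y|$ vertices. In the case of digraphs, orient it so that all its vertices but one are sources or sinks. After the deletion of any vertex, $C$ maps to a walk $x\to y\to z$ of $G$. Hence $Y\nleq C$, and so $Y\nleq G+C$. Lemma \ref{link} gives a connected $H\ge G+C$ with $Y\nleq H$. This $H$ is covered by (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar P$ consist of the finitely many constants used above. Lemma \ref{all} says that $\nu$ is definable in $\HH'$. An arithmetical relation is the image under $\nu$ of a relation definable in $\mathbf{N}$, so it is definable in $\HH'$. This proves (a).

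For (b), substitute a tuple $\bar y$ for $\bar P$ in the formulas defining codes, $\mathbf{N}$ and $\nu$. Fix indices $\bar m$ of the members of $\bar P$. Let $\Omega(\bar y)$ be the first-order formula that says the following.
\begin{itemize}
\item The formulas interpret a structure $\mathbf{N}_{\bar y}$ which is the nonnegative part of a discretely ordered ring. No nonzero element of it is represented by a code of the empty set.
\item The formula for $\nu$ defines a surjection $\nu_{\bar y}\colon\mathbf{N}_{\bar y}\to\HH$. We have $\nu_{\bar y}(m)\le\nu_{\bar y}(m')$ exactly when $\mathbf{N}_{\bar y}$ satisfies the arithmetical formula for $G_m\le G_{m'}$.
\item $\nu_{\bar y}(\bar m)=\bar y$.
\end{itemize}
The tuple $\bar P$ satisfies $\Omega$, and so does its whole orbit.

Conversely, assume $\Omega(\bar y)$. Each element of $\HH$ has finitely many components, so codes describe finite sets, whatever $\bar y$ is. Taking the size of the coded set gives a map $\mathbf{N}_{\bar y}\to\mathbb{N}$. It is well defined and additive by the construction of $\mathbf{N}_{\bar y}$, and it is positive on nonzero elements. So it is strictly increasing, and therefore $\mathbf{N}_{\bar y}\cong(\mathbb{N};+,\cdot)$. Now the second condition says that $G_m\mapsto\nu_{\bar y}(m)$ is an automorphism of $\HH$, and the third says that it sends $\bar P$ to $\bar y$.
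\end{proof}

The last paragraph used only that each element of the lattice has finitely many components. So it also shows that a single axiom, $\exists\bar y\,\Omega(\bar y)$, characterizes $\HH$ in the following sense.

\begin{kor}
There is a first-order sentence whose only model, among the lattices in which every element is a finite join of join-prime elements, is $\HH$ up to isomorphism. \qed
\end{kor}

\section{Table of notations}\label{table}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Notation & Meaning & Section\\ \hline
$\HH'$, $\bar P$ & the ordering with constants, the constants & \ref{statement}\\
$G_m$, $\nu$ & the list of all digraphs & \ref{statement}\\
$G+H$, $G\times H$, $H^G$ & join, meet, exponential & \ref{tools}\\
$\mathcal{C}$ & the connected elements above $K_3$ & \ref{arith}\\
$\mathbf{N}$ & the interpreted copy of arithmetic & \ref{arith}\\
$F_k(G)$, $e_v$ & the long code digraph, the long code of $v$ & \ref{recover}\\
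$M_s$, $C_s$, $X^\circ$ & marker, cone, $X$ with its markers & \ref{markers}\\
$B$, $X^\bullet$, $D$, $G\cdot D$ & the graph $B$ and its attachments & \ref{moves}\\
$Y$, $R$, $I$, $L_0$, $J$, $T$, $U$ & the data of a move & \ref{moves}\\
$Q$, $E_{ij}$, $\Test(G)$, $S$ & the test graphs and their ingredients & \ref{moves}\\
$Z_0$, $Z_1$, $Z_2$, $L$ & the digraphs that define a move & \ref{keysection}\\ \hline
\end{tabular}
\end{center}

\end{document}
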